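# Time Asymptotics for a Critical Case in Coagulation-Fragmentation Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** When particles split at a constant rate, their mass distribution has no steady profile and becomes log-normal. We determine what replaces this law when the particles also coagulate, with a kernel of the only homogeneity (one) that preserves the scale invariance of the problem. For every diagonally dominant kernel and every mass, we prove a local limit theorem in which the Gaussian is replaced by the source solution of the viscous Burgers equation. For kernels that are asymptotically additive, such as Smoluchowski's shear kernel, we prove that solutions of small mass converge to a universal self-similar profile. This profile has a fat tail even for compactly supported data, and the typical size is $e^{ct}t^{-3/(2s)}$, with explicit $c$ and $s$. For the additive kernel we treat all masses and find a phase transition, across which the exponent $3/2$ becomes $1/2$ and then $0$.

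## 1. Introduction

Aerosols, flocs and polymers evolve by both breakage and merging. The concentration $u(t,x)$ of particles of size $x$ then satisfies
$$
\partial_tu+B(x)u=\int_x^\infty \frac1y\,k_0\Big(\frac xy\Big)B(y)u(t,y)\,dy+\mathcal Q(u),
$$
$$
\mathcal Q(u)(x)=\frac12\int_0^xa(y,x-y)u(y)u(x-y)\,dy-u(x)\int_0^\infty a(x,y)u(y)\,dy .
$$
If $B(x)=x^\gamma$ and the coagulation kernel $a$ is homogeneous of degree $\lambda$, the two mechanisms have the same strength at all sizes exactly when $1+\gamma-\lambda=0$ [13, 26]. This paper is about the point $\gamma=0$, $\lambda=1$ of that critical line:
$$
\partial_tu+u=\int_x^\infty \frac1y\,k_0\Big(\frac xy\Big)u(t,y)\,dy+\mathcal Q(u),\qquad a(Rx,Ry)=R\,a(x,y).\tag{1.1}
$$
The closest earlier results are the following.

- **No coagulation.** For $a=0$ the log-normal law goes back to Kolmogorov [19]; see [4, 5] for the probabilistic theory. Doumic and Escobedo [12] obtained pointwise asymptotics by the Mellin transform and showed that there is no integrable self-similar solution. Their paper is our starting point.

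- **No fragmentation.** The kernel $x+y$ is solvable [22]. Van Dongen and Ernst [11] divided the kernels of homogeneity one into two classes, according to whether $a(1,z)$ tends to zero (class I) or not (class II) as $z\to0$. For class I, Herrmann, Niethammer and Velázquez [16] formally derived the inviscid Burgers equation in the variable $\log x$, and found instabilities that invalidate it for some kernels. For class II, self-similar solutions with fat tails are constructed in [7].

- **Both mechanisms.** On the part $1<\lambda\le2$ of the critical line, Laurençot [20] constructed self-similar solutions of small mass. They are expected to attract other solutions, and this was proved in a case solvable by the Laplace transform [21]; see also [25]. Off the critical line, convergence without detailed balance is known for perturbations of constant kernels [6].

To our knowledge, no convergence theorem was available for a non-solvable kernel on the critical line. We prove such theorems for both classes, without assuming that the kernel is close to a solvable one or that the datum is close to the limit. In class I the spreading found in [12] persists for every mass, with a new limit shape. In class II an arbitrarily weak coagulation stops the spreading, and the solution becomes a front of Fisher-KPP type in $\log x$.

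## 2. Assumptions and Main Results

### 2.1. Kernels and solutions

The fragmentation kernel $k_0$ is a finite nonnegative measure on $(0,1)$ with $\int z\,k_0(dz)=1$. Its Mellin transform is $K(s)=\int z^{s-1}k_0(dz)$. We use two conditions.

**Condition N.** $\int(1-\cos(k\log z))\,k_0(dz)>0$ for every real $k\neq0$.

**Condition C.** The infimum of this integral over $|k|\ge1$ is positive.

Condition N says that $k_0$ is not carried by a sequence $(\theta^n)_{n\ge1}$; it is the negation of Condition H of [12]. Condition C implies it, and holds whenever $k_0$ has a nonzero absolutely continuous part.

The kernel $a\ge0$ is continuous, symmetric and homogeneous of degree one, and $a(1,1)>0$. For some $\alpha\in(0,1]$ it belongs to one of two classes.

**Class I.** $a(1,z)\le Cz^\alpha$ for $0<z\le1$. Examples are $\sqrt{xy}$ and $x^\alpha y^{1-\alpha}+x^{1-\alpha}y^\alpha$ with $\alpha\le1/2$.

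**Class II.** $a$ is $C^2$ and
$$
\big|x^j\partial_x^j\big(a(x,y)-x-y\big)\big|\le C\min(x,y)^\alpha\max(x,y)^{1-\alpha},\qquad j=0,1,2.\tag{2.1}
$$
Examples are $x+y$ and the shear kernel $(x^{1/3}+y^{1/3})^3$.

A *solution* is a family of nonnegative measures $u(t,dx)$, $t\ge0$, with constant finite mass $M=\int x\,u(t,dx)$, which satisfies
$$
\frac d{dt}\int\varphi\,u=\int\Big[\int\varphi(zx)k_0(dz)-\varphi(x)\Big]u(dx)+\frac12\iint a(x,y)\big[\varphi(x+y)-\varphi(x)-\varphi(y)\big]u(dx)u(dy)\tag{2.2}
$$
in time-integrated form, for all $\varphi(x)=x\psi(\log x)$ with $\psi$ bounded and Lipschitz. Solutions exist for all data of finite mass (Lemma 3.1). Our results apply to every solution, so uniqueness is not needed.

### 2.2. Asymptotic formulas

For class I we set
$$
A=\int_0^\infty a(1,z)\frac{\log(1+z)}{z^2}\,dz,\qquad \sigma^2=K''(2).
$$
Let $g$ be the centred Gaussian density of variance $\sigma^2$, and
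$$
U_M(\zeta)=\frac{\sigma^2}{2A}\,\frac{(e^{2AM/\sigma^2}-1)\,g(\zeta)}{1+(e^{2AM/\sigma^2}-1)\int_\zeta^\infty g}.
$$

**Theorem 2.1.** *Suppose that $a$ is of class I and that Condition N holds. Then every solution of mass $M>0$ satisfies, for every bounded interval $I$,*
$$
\lim_{t\to\infty}\ \sup_{X\in\mathbb R}\ \left|\sqrt t\int_{\log x\in X+I}x\,u(t,dx)-|I|\,U_M\Big(\frac{X-K'(2)t}{\sqrt t}\Big)\right|=0 .
$$
*The integral in this formula is at most $C(1+t)^{-1/2}$, with $C$ depending only on $a$, $k_0$, $M$ and $I$. In particular there is no stationary or self-similar solution of finite positive mass.*

For class II we introduce
$$
\Lambda(s)=M(1+s)+K(2+s)-1,\qquad F(s)=1-K(2+s)+sK'(2+s),
$$
$$
M_c=F(1)=1-K(3)+K'(3).
$$
We have $F(0)=0$, $F'(s)=sK''(2+s)>0$ for $s>0$, and $(\Lambda(s)/s)'=(F(s)-M)/s^2$. For $0<M\le M_c$ we may therefore define $s\in(0,1]$ and $c$ by
$$
F(s)=M,\qquad c=\frac{\Lambda(s)}s=M+K'(2+s).\tag{2.3}
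$$
Note that $s\to0$ as $M\to0$.

A *profile of speed $c$* is a measure $\Phi$ such that $e^{-2ct}\Phi(xe^{-ct})$ is a solution. We say that $u$ *converges to $\Phi$ with scale $S(t)$* if, for all bounded continuous $f$ on $(0,\infty)$,
$$
\lim_{t\to\infty}\int f\big(x/S(t)\big)\,x\,u(t,dx)=\int f(x)\,x\,\Phi(dx).
$$

**Theorem 2.2.** *Suppose that $a$ is of class II and that Condition C holds. There is $M_0\in(0,M_c]$ with the following property. For every $M\in(0,M_0)$ there is a profile $\Phi$ of mass $M$ and speed $c$ such that every solution of mass $M$ with $\int x^3u(0,dx)<\infty$ converges to $\Phi$ with scale*
$$
S(t)=S_0\,e^{ct}\,t^{-\frac3{2s}} .
$$
*Only the constant $S_0>0$ depends on the solution. Moreover, for some $C>0$,*
$$
\int_0^Rx^{1+s}\,\Phi(dx)\sim C(\log R)^2\qquad\text{as }R\to\infty .
$$

**Theorem 2.3.** *Let $a(x,y)=x+y$ and $M>0$. If $M\le M_c$, assume Condition C. There is a profile $\Phi$ of mass $M$ to which every solution of mass $M$ with $\int x^3u(0,dx)<\infty$ converges, as follows.*

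*(i) If $M<M_c$, the conclusions of Theorem 2.2 hold.*

*(ii) If $M=M_c$, the scale is $S(t)=S_0\,e^{\Lambda(1)t}\,t^{-1/2}$, with $S_0>0$.*

*(iii) If $M>M_c$, the scale is $S(t)=e^{\Lambda(1)t}\int x^2u(0,dx)$, and $\int x^2\Phi(dx)=1$.*

**Remark 1 (Universality).** In Theorem 2.1 the kernel $a$ enters only through $A$. As $A\to0$, $U_M$ tends to $Mg$, the log-normal law of [12]. In Theorem 2.2 the exponents $c$ and $s$ do not depend on $a$ at all. A division rate $B\ne1$ amounts to replacing $M$ by $M/B$, so Theorem 2.2 covers any given mass if breakage is fast enough.

**Remark 2 (What is left open).** We do not treat large masses for class II kernels other than $x+y$. Kernels $k_0$ that violate Condition N are covered only by Theorem 2.3 (iii).

**Remark 3 (Methods).** The proof of Theorem 2.1 adapts the minimal counterexample scheme of Kenig and Merle [18]. It also uses an iteration over scales in the spirit of [9], and band-limited test functions as in [24]. For Burgers limits of other nonlocal equations, see [17].

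The exponents $3/2$, $1/2$, $0$ are those found by Bramson [8] for the KPP equation. They reappear in the freezing transition of Derrida and Spohn [10] and in the local Burgers-FKPP equation [1]. Comparing the leading edge of a front with a Dirichlet problem is an idea we take from [8, 23]. See [15] for nonlocal diffusion, [2] for parabolic equations without a comparison principle, and [3] for a different KPP equation attached to random fragmentations. Comparing solutions through their primitives follows [14]. The main new estimate for Theorem 2.2 is the global weighted $L^2$ contraction of Lemma 5.3, which replaces the comparison principle.

Section 3 rewrites the equation in the variable $\log x$. Theorem 2.1 is proved in Section 4, and Theorems 2.2 and 2.3 in Section 5. Section 6 gives examples. Two auxiliary inequalities are proved in the Appendix.

## 3. The equation in the logarithmic variable

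Given a speed $c$, let $\mu_t$ be the image of $x\,u(t,dx)$ under $x\mapsto X=\log x-ct$. We call $\mu$ a solution too. For $s\ge0$, let $\pi_s$ be the image of $z^{1+s}k_0(dz)$ under $\xi=-\log z$, so that $\int e^\xi\pi_s(d\xi)<\infty$. Define
$$
\mathcal A_s\psi(X)=\int\big[\psi(X-\xi)-\psi(X)+\xi\psi'(X)\big]\pi_s(d\xi).
$$
Then $\mathcal A_se^{ikX}=\Psi_s(k)e^{ikX}$, where
$$
\Psi_s(k)=K(2+s+ik)-K(2+s)-ikK'(2+s)=-\tfrac12K''(2+s)k^2+O(k^3).
$$
We use the convention $\hat f(k)=\int e^{ikX}f$. The function $e^{t\Psi_s}$ is the transform of a probability measure. Below, $C$ and $c_0$ denote positive constants that may change from line to line. Under Condition N, $\operatorname{Re}\Psi_s\le-c_0k^2$ on each compact set. Under Condition C, $\operatorname{Re}\Psi_s\le-c_0\min(k^2,1)$ on $\mathbb R$.

Put $b(r)=a(e^{-r},1)$, $\ell(r)=\log(1+e^r)$ and
$$
\mathcal B\psi(X,Y)=b(Y-X)\big[\psi\big(X+\ell(Y-X)\big)-\psi(X)\big].
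$$
For $\psi\in C^1_b$, Equation (2.2) becomes
$$
\frac d{dt}\langle\mu_t,\psi\rangle=\big\langle\mu_t,\mathcal A_0\psi+(K'(2)-c)\psi'\big\rangle+\langle\mu_t\otimes\mu_t,\mathcal B\psi\rangle.\tag{3.1}
$$
This equation is invariant under translations of $t$ and $X$. Since $a\le C(x+y)$, we have $|\mathcal B\psi|\le C(\|\psi\|_\infty+\|\psi'\|_\infty)$.

**Lemma 3.1.** *Every datum of finite mass gives rise to a solution. If a solution has $\langle\mu_0,e^{2X}\rangle<\infty$, this moment is locally bounded in time, and (3.1) holds whenever $|\psi|+|\psi'|\le C(1+e^{2X})$.*

*Proof.* Take $c=0$ and $\psi_R=\min(e^X,R)^2$. Distinguishing $Y\le X$ from $Y>X$ gives $\mathcal B\psi_R\le C(\psi_R(X)+\psi_R(Y))$. The fragmentation term is nonpositive, so $\langle\mu_t,\psi_R\rangle\le e^{CMt}\langle\mu_0,\psi_R\rangle$. The second assertion follows by monotone and dominated convergence.

For existence, replace $b$ by $\min(b,n)$. All jump rates are then bounded, and Picard iteration gives a global nonnegative solution of constant mass. The estimate above, divided by $R^2$, gives tightness at $+\infty$, uniformly in $n$ and locally in $t$. For nonincreasing $\psi$ we have $\frac d{dt}\langle\mu_t,\psi(\cdot/R)\rangle\le C/R$, which gives tightness at $-\infty$. We conclude by the Arzelà-Ascoli theorem. ∎

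**Lemma 3.2.** *If $M>0$ and $t_1<t_2$, the union of the supports of $\mu_t$, $t\in[t_1,t_2]$, is unbounded above and below.*

*Proof.* We may take $c=0$. Suppose that the union has a finite infimum or supremum $X_0$. By weak continuity, each neighbourhood of $X_0$ is charged by $\mu_t$ for a set of times of positive measure. Take $\psi\ge0$ positive exactly on the open half-line beyond $X_0$. Then $\langle\mu_t,\psi\rangle=0$ on $[t_1,t_2]$, and both integrands in (3.1) are nonnegative on the supports.

If $X_0$ is the infimum, the first integrand is positive near $X_0$. If it is the supremum, the second is positive near $(X_0,X_0)$, because $a(1,1)>0$. Both cases contradict (3.1). ∎

## 4. Proof of Theorem 2.1

In this section $a$ is of class I, Condition N holds, and $c=K'(2)$. We fix $M$ and consider all solutions of mass at most $M$. Constants do not depend on the solution.

### 4.1. Solutions of small concentration

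The class I assumption gives
$$
b(r)\min(\ell(r),1)\le Ce^{-\alpha|r|},\qquad \ell(r)\le1+r_+ .\tag{4.1}
$$
The last term of (3.1) equals $\int\psi'J_t\,dZ$, where
$$
J_t(Z)=\iint b(Y-X)\mathbf 1_{X<Z<X+\ell(Y-X)}\,\mu_t(dX)\mu_t(dY).
$$
Let $|\nu|_*=\sup_Z\nu([Z,Z+1])$. Summing (4.1) over unit squares gives
$$
|J_t|_*\le C|\mu_t|_*^2,\qquad \int J_t\le C|\mu_t|_* .\tag{4.2}
$$
We shall also use $\|f*\nu\|_\infty\le(\|f\|_1+\|f'\|_1)|\nu|_*$.

Let $\mathcal S_0$ be the space of Schwartz functions with compactly supported Fourier transform. Fix $\chi_0\in\mathcal S_0$, nonnegative, positive on $[-1,1]$, with integral one. The *concentration* $Q(t)=\|\chi_0*\mu_t\|_\infty$ is continuous in $t$ and comparable to $|\mu_t|_*$.

For $\chi\in\mathcal S_0$ define $g_t$ by $\hat g_t=e^{t\Psi_0}\hat\chi$. On the support of $\hat\chi$ we have $|e^{t\Psi_0}|\le e^{-c_0tk^2}$ and $|\Psi_0'|\le C|k|$. The inequality $\|f\|_1^2\le C\|\hat f\|_2\|\hat f'\|_2$ then gives $\|g_t^{(j)}\|_1\le C_j(1+t)^{-j/2}$ for all $j\ge0$. Duhamel's formula reads
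$$
\chi*\mu_t=g_{t-t_0}*\mu_{t_0}-\int_{t_0}^tg'_{t-\tau}*J_\tau\,d\tau .\tag{4.3}
$$
For $\chi=\chi_0$ it yields $Q(t)\le Q(t_0)+C\int_{t_0}^t(t-\tau)^{-1/2}Q(\tau)^2d\tau$. Hence there is $c_1>0$ such that, for every $\varepsilon>0$,
$$
Q(t_0)\le\varepsilon\quad\Longrightarrow\quad Q(t_0+t)\le\varepsilon(1+C\varepsilon\sqrt t)\le2\varepsilon\quad\text{for }0\le t\le c_1\varepsilon^{-2}.\tag{4.4}
$$
Interpolation gives $\|g_t^{(j)}(\cdot+Z')-g_t^{(j)}\|_1\le C|Z'|^{1/2}(1+t)^{-j/2-1/4}$. So if $Q\le C'\varepsilon$ on $[t-\delta\varepsilon^{-2},t]$, then (4.3) implies
$$
|\chi*\mu_t(Z+Z')-\chi*\mu_t(Z)|\le C(\chi,\delta,C')\,\varepsilon\,|\varepsilon Z'|^{1/2}.\tag{4.5}
$$

**Lemma 4.1.** *Let $\varepsilon_n\to0$ and $T\in(0,\infty]$. Let $\mu^n$ be solutions such that*
$$
U_n(\tau,\zeta)=\varepsilon_n^{-1}\big(\chi_0*\mu^n_{\tau/\varepsilon_n^2}\big)(\zeta/\varepsilon_n)
$$
*is bounded, uniformly for large $n$, for $\zeta\in\mathbb R$ and for $\tau$ in each compact subset of $(0,T)$. Along a subsequence, $U_n$ converges locally uniformly to a solution $U\ge0$ of*
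$$
\partial_\tau U+A\,\partial_\zeta(U^2)=\tfrac{\sigma^2}2\partial_\zeta^2U,\qquad \int U\,d\zeta\le M.\tag{4.6}
$$
*Moreover, if $\varepsilon_nZ_n\to\zeta$, the measures $\varepsilon_n^{-1}\mu^n_{\tau/\varepsilon_n^2}(Z_n+\cdot)$ converge vaguely to $U(\tau,\zeta)\,dX$.*

*Proof.* Write $\varepsilon=\varepsilon_n$ and $\mu=\mu^n_{\tau/\varepsilon^2}$. For $\psi\in C_c^\infty$ we have $\langle\mu,\psi(\varepsilon\cdot)\rangle=\int U_n\psi+O(\varepsilon)$. By Taylor's formula and (4.1),
$$
\frac d{d\tau}\langle\mu,\psi(\varepsilon\cdot)\rangle=\int\Big[\frac{\sigma^2}2\psi''(\varepsilon X)+\psi'(\varepsilon X)\,\frac1\varepsilon\int(b\ell)(Y-X)\,\mu(dY)\Big]\mu(dX)+O(\varepsilon).\tag{4.7}
$$
The right-hand side is locally bounded in $\tau$, and (4.5) gives a uniform Hölder bound for $U_n$ in $\zeta$. So $U_n$ has a locally uniformly convergent subsequence.

The measures in the last assertion are bounded for $|\cdot|_*$. If $\nu$ is a limit point, (4.5) shows that $\chi*\nu$ is constant for every $\chi\in\mathcal S_0$. Since $\mathcal S_0$ is dense in the Schwartz space, $\nu$ is translation invariant. Taking $\chi=\chi_0$ identifies its density as $U(\tau,\zeta)$.

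Finally, $b\ell$ is continuous, decays exponentially, and has integral $A$. Hence $\varepsilon^{-1}\int(b\ell)(Y-X)\mu(dY)-AU(\tau,\varepsilon X)\to0$, uniformly for bounded $\varepsilon X$. Passing to the limit in (4.7) gives (4.6). ∎

By the Cole-Hopf transformation, $\Theta=\exp\big(\frac{2A}{\sigma^2}\int_\zeta^\infty U\big)$ solves $\partial_\tau\Theta=\frac{\sigma^2}2\partial_\zeta^2\Theta$, with $1\le\Theta\le e^{2AM/\sigma^2}$. Since $U=-\frac{\sigma^2}{2A}\partial_\zeta\Theta/\Theta$, the heat kernel formula shows that
$$
\|U(\tau)\|_\infty\text{ is nonincreasing},\qquad U\le C_M\tau^{-1/2}.\tag{4.8}
$$

**Lemma 4.2.** *There is $\varepsilon_0>0$ such that $Q(t_0)\le\varepsilon_0$ implies $Q(t_0+t)\le C(1+t)^{-1/2}$ for all $t\ge0$.*

*Proof.* Fix $T>c_1$ with $C_MT^{-1/2}\le1/4$. By iteration, it suffices to find $\varepsilon_0$ such that $Q(0)\le\varepsilon\le\varepsilon_0$ implies $Q\le3\varepsilon$ on $[0,T\varepsilon^{-2}]$ and $Q(T\varepsilon^{-2})\le\varepsilon/2$.

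Suppose that this fails for solutions $\mu^n$ and numbers $\varepsilon_n\to0$. Let $\tau_n$ be the first time in $[0,T]$ at which $\|U_n\|_\infty=3$, or $\tau_n=T$ if there is none. By (4.4), $\tau_n\ge c_1$ and $U_n\le6$ up to time $\tau_n+c_1/9$. Translate so that $U_n(\tau_n,\cdot)$ is maximal at $0$, and assume that $\tau_n\to\tau_*$.

The limit given by Lemma 4.1 satisfies either $U(\tau_*,0)=3$, or $\tau_*=T$ and $U(T,0)\ge1/2$. But (4.4) gives $U\le1+C\sqrt\tau$ for small $\tau$. So (4.8) gives $U\le1$, and also $U(T,\cdot)\le1/4$ in the second case. This is a contradiction. ∎

### 4.2. Every solution disperses

**Lemma 4.3.** *There is no solution $\nu$ of positive mass for which the measures $\nu_t(Z(t)+\cdot)$, $t\ge0$, are tight for some function $Z(t)$.*

*Proof.* Suppose that there is one, of mass $m$. We show that it moves to the right at a positive speed, and then that it leaves mass behind.

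*Step 1.* By (4.2), $|\frac d{dt}\langle\nu_t,\psi\rangle|\le C\|\psi'\|_\infty$. Using a wide cut-off function centred at $Z(t)$ and tightness, we get $|Z(t')-Z(t)|\le C$ for $|t'-t|\le1$. So there is $\vartheta>0$ such that $|Z(t)-Z(t_0)|\le R$ for $t\in[t_0,t_0+\vartheta R]$ and large $R$.

Fix a nondecreasing $\psi_1\in C^2_b$ with $\psi_1(r)=r$ on $[-2,2]$, and let $\psi(X)=R\,\psi_1((X-Z(t_0))/R)$. Then $|\mathcal A_0\psi|\le C/R$ and $\mathcal B\psi\ge0$. Choose $\delta>0$ such that $b\ell\ge c_0$ on $[-\delta,\delta]$. By tightness, some interval of length $\delta$ at bounded distance from $Z(t)$ carries a mass bounded below. Thus $\langle\nu_t\otimes\nu_t,\mathcal B\psi\rangle\ge c_0$ on the time interval considered. Tightness also gives
$$
\langle\nu_t,\psi\rangle=m\big(Z(t)-Z(t_0)\big)+o(R)
$$
on this interval, uniformly in $t_0$. Integrating (3.1), we obtain $Z(t_0+\vartheta R)-Z(t_0)\ge1$ for one large $R$ and all $t_0$. Hence there are $V>0$ and $C_1$ with
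$$
Z(t)-Z(t_0)\ge2V(t-t_0)-C_1\qquad(t\ge t_0\ge0).\tag{4.9}
$$

*Step 2.* Choose $\gamma\in(0,\alpha)$ with $\int(e^{-\gamma\xi}-1+\gamma\xi)\pi_0(d\xi)\le\gamma V/2$. The function $b(e^{\gamma\ell}-1)$ is bounded and tends to zero at $+\infty$. By tightness there is $R$ such that
$$
\int\big(b(e^{\gamma\ell}-1)\big)(Y-X)\,\nu_t(dY)\le\gamma V/2\qquad\text{for }X\le Z(t)-R+C_1 .
$$
By Lemma 3.2 there is $t_0\in[0,1]$ such that $\nu_{t_0}$ charges $(-\infty,Z(t_0)-R)$. For $t\ge t_0$ put
$$
E=\exp\big(\gamma[X-Z(t_0)+R-V(t-t_0)]\big),\qquad\psi=(1-E)_+^2 .
$$
Where $E<1$, the convexity of $E\mapsto(1-E)_+^2$ and (4.9) give
$$
\partial_t\psi+\mathcal A_0\psi+\int\mathcal B\psi(X,Y)\,\nu_t(dY)\ge2(1-E)E\Big(\gamma V-\frac{\gamma V}2-\frac{\gamma V}2\Big)=0 .
$$
Where $E\ge1$, the left-hand side is nonnegative because $\psi$ is at its minimum. So $\langle\nu_t,\psi(t)\rangle$ is positive and nondecreasing. By (4.9) and tightness it tends to zero, a contradiction. ∎

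**Lemma 4.4.** *Every solution of mass at most $M$ satisfies $Q(t)\le C(1+t)^{-1/2}$.*

*Proof.* We first note that every sequence of solutions has a subsequence converging vaguely, at each time, to a solution. Indeed, for $\psi\in C^1_c$ the functions $\mathcal A_0\psi$ and $\mathcal B\psi$ are continuous and vanish at infinity, by (4.1). So (3.1) passes to the limit. It then extends to $\psi\in C_b^1$ by dominated convergence, and in particular the limit has constant mass.

Call $m\le M$ *good* if there is $T$ such that every solution of mass at most $m$ has $Q(t)\le\varepsilon_0$ for some $t\le T$. By Lemma 4.2 we must show that $M$ is good. Suppose that it is not. Masses up to $m_0=\varepsilon_0/\|\chi_0\|_\infty$ are good; let $m_*\ge m_0$ be the supremum of the good masses. After translation, there are solutions $\mu^n$ with
$$
\limsup_n\mu^n_0(\mathbb R)\le m_*,\qquad Q_n\ge\varepsilon_0\text{ on }[0,n],\qquad \chi_0*\mu_0^n(0)\ge\varepsilon_0.\tag{4.10}
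$$

We claim that any limit $\nu$ of any sequence satisfying (4.10) has mass $m_*$. Its mass $m$ lies in $[m_0,m_*]$. If $m<m_*$, then $m'=\max(m,m_*-m_0)$ is good. By Lemma 4.2 there is $T$ such that $Q(T)\le\varepsilon_0/2$ for all solutions of mass at most $m'$. Choose $Z_n$ with $\chi_0*\mu^n_T(Z_n)\ge\varepsilon_0$, and let $\nu'$ be a limit of $\mu^n(Z_n+\cdot)$. Along a subsequence there are two possibilities. Either $Z_n$ converges, and $\nu'$ has mass $m$; or $|Z_n|\to\infty$, and $\nu'$ has mass at most $m_*-m$. In both cases its mass is at most $m'$, yet $\chi_0*\nu'_T(0)\ge\varepsilon_0$. This proves the claim.

No mass is lost in the limit, so $\mu_t^n\to\nu_t$ narrowly, and $\nu$ has concentration at least $\varepsilon_0$ at all times. Let $Z(t)$ be a maximum point of $\chi_0*\nu_t$. For any sequence $t_n\ge0$, the solutions $\nu_{t_n+t}(Z(t_n)+\cdot)$ satisfy (4.10). By the claim, all their limits have full mass. So the family $\nu_t(Z(t)+\cdot)$ is tight, which contradicts Lemma 4.3. ∎

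*Proof of Theorem 2.1.* The bound is Lemma 4.4. Let $t_n\to\infty$ and $Z_n\in\mathbb R$, and put $\varepsilon_n=t_n^{-1/2}$. Lemma 4.1 applies with $\mu^n=\mu$ and $T=\infty$. By (4.2) and Lemma 4.4,
$$
\big|\langle\mu_{\tau/\varepsilon_n^2}-\mu_0,\psi(\varepsilon_n\cdot)\rangle\big|\le C\big(\tau\|\psi''\|_\infty+\sqrt\tau\|\psi'\|_\infty\big).
$$
So $U(\tau)\to M\delta_0$ as $\tau\to0$, and $\Theta$ has initial value $1+(e^{2AM/\sigma^2}-1)\mathbf 1_{\zeta<0}$. Therefore $U(1,\cdot)=U_M$, whose integral is $M$.

If $\varepsilon_nZ_n\to\zeta\in\mathbb R$, Lemma 4.1 gives $\sqrt{t_n}\,\mu_{t_n}(Z_n+I)\to|I|U_M(\zeta)$. If $|\varepsilon_nZ_n|\to\infty$, apply that lemma to the translates of $\mu$ by $Z_n$. Their limit vanishes at $\tau=1$, because $U_M$ carries all the mass. Thus $\sqrt{t_n}\,\mu_{t_n}(Z_n+I)\to0$. The two cases give the uniform convergence. ∎

## 5. Proof of Theorems 2.2 and 2.3

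Until Subsection 5.4, $s$ and $c$ are given by (2.3), $\mathcal A=\mathcal A_s$, $\Psi=\Psi_s$ and $\sigma^2=K''(2+s)$. Solutions have mass $M$ and a finite third moment. We treat three cases together:

- **(a)** $a$ is of class II and $M$ is small, so that in particular $s\le\alpha/16$. We put $p=2$ and $h(r)=(1-e^{-r})_+$.
- **(b)** $a=x+y$ and $M<M_c$, so that $s<\alpha=1$. We put $p=1$ and $h(r)=e^{-r}(e^{-e^r}-1+e^r)$.
- **(c)** $a=x+y$ and $M=M_c$, so that $s=1$. We take $p$ and $h$ as in (b).

In all cases $h$ is nondecreasing from $0$ to $1$. Define
$$
H(t,Z)=\int h(X-Z)\,\mu_t(dX)\in[0,M],\qquad v=e^{sZ}H,\qquad \omega_t=e^{sX}\mu_t .
$$
We write $x=e^X$ and $y=e^Y$ for sizes in the moving frame. The notation $f\lesssim g$ means that $f\le C_\varepsilon t^\varepsilon g$ for every $\varepsilon>0$ and all large $t$. The notation $O(t^{-\infty})$ means $O(t^{-n})$ for every $n$.

### 5.1. Subsolutions

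A family of nonnegative measures $f_t$ is a *subsolution* if $f_t((-\infty,Z])\le Ce^{sZ}$ for $Z\le0$, and if, for some $\eta>0$,
$$
\frac d{dt}\langle f_t,\chi\rangle\le\langle f_t,(\partial_t+\mathcal A)\chi\rangle
$$
for every smooth $\chi(t,Z)>0$ such that
$$
|\partial_Z\chi|+|\partial_Z^2\chi|\le\eta\chi,\qquad \chi+|\partial_t\chi|=O\big((1+Z_+)^{-2}\big).\tag{5.1}
$$
Such a family is so small on the left that it decays like a solution of a Dirichlet problem on a half-line. The following lemma is proved in the Appendix.

**Lemma 5.1.** *Let $f$ be a subsolution on $[t_0,t_0+T]$ and let $\varepsilon\in(0,1)$. If $T$ is large and $(\log T)^2\le L\le\sqrt T$, then*
$$
f_{t_0+T}((-\infty,L])\le C\,\frac{L^2}{T^{3/2-\varepsilon}}\int\frac{L+Z_+}{(1+Z_+/\sqrt T)^{10}}\,f_{t_0}(dZ)+CTe^{-sL/2}.
$$
*The constant $C$ and the threshold for $T$ depend on $f$ only through the two constants in the definition of a subsolution.*

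Consider cases (a) and (b). Given $\chi$, let $\varphi(x)=x^{1+s}\chi(\log x)$. By (2.3) and (3.1),
$$
\frac d{dt}\langle\omega_t,\chi\rangle=\langle\omega_t,\mathcal A\chi\rangle-\mathcal N_t(\chi),\qquad\mathcal N_t(\chi)=\frac12\iint n_\chi\,d\mu_t\,d\mu_t,\tag{5.2}
$$
$$
n_\chi=\varphi'(x)+\varphi'(y)-\frac{a(x,y)}{xy}\big[\varphi(x+y)-\varphi(x)-\varphi(y)\big].
$$
For $z=y/x\le1$ this symmetric function is
$$
n_\chi=\varphi'(y)+a(1,z)\frac{\varphi(y)}y+\varphi'(x)-a(1,z)\frac{\varphi(x+y)-\varphi(x)}y.\tag{5.3}
$$
Let $|\chi|_j(X)$ be the $C^j$ norm of $\chi$ on $[X,X+1]$. Since $|a(1,z)-1|\le Cz^\alpha$,
$$
|n_\chi|\le Cy^s|\chi|_1(Y)+Cx^s\Big(z^\alpha|\chi|_1(X)+\min\big\{|\chi|_1(X),\,z|\chi|_2(X)\big\}\Big).\tag{5.4}
$$

**Lemma 5.2.** *In cases (a) and (b), $\omega$ is a subsolution and its total mass is nonincreasing.*

*Proof.* We first show that $n_1\ge c_0y^s$ for $y\le x$. We have
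$$
n_1=x^s\big[(1+s)(1+z^s)-a(1,z)I(z)\big],\qquad I(z)=\frac{(1+z)^{1+s}-1}z-z^s,
$$
and $0\le I(z)\le1+s+2sz-z^s\le s(3+|\log z|)$. In case (a), for $s$ small,
$$
x^{-s}n_1\ge(2+s)z^s-2sz-Csz^\alpha(3+|\log z|)\ge z^s .
$$
In case (b), fix $y$. The function $x\mapsto xy\,n_1$ vanishes at $0$ together with its derivative. Its second derivative is
$$
(1+s)(2+s)\big[syx^{s-1}-(x+y)^s+x^s\big],
$$
which is positive since $s<1$. So $n_1>0$. Also $n_1/y^s$ is a continuous function of $z$ that tends to $2+s$ as $z\to0$. This proves the lower bound.

Now let $\chi$ satisfy (5.1), and write $n_\chi=\chi(Y)n_1+n_{\chi-\chi(Y)}$. For $X\ge Y$,
$$
|\chi-\chi(Y)|_2(X)\le C\eta\,(1+X-Y)e^{\eta(X-Y)}\chi(Y).
$$
If $\eta\le(\alpha-s)/2$, then (5.4) gives $|n_{\chi-\chi(Y)}|\le C\eta\,\chi(Y)y^s$. Thus $n_\chi\ge0$ for small $\eta$. The bound $\omega_t((-\infty,Z])\le Me^{sZ}$ is clear. ∎

**Lemma 5.3.** *For any two solutions of mass $M$, $|v-\tilde v|^p\,dZ$ is a subsolution, with constants independent of the solutions. In cases (b) and (c), so is $v\,dZ$.*

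*Proof.* The bound on the left half-line follows from $0\le v\le Me^{sZ}$. Put
$$
\mathcal LH=MH+(c-M)\partial_ZH+\int\big[H(Z+\xi)-H(Z)\big]\pi_0(d\xi).
$$
By (2.3), $e^{sZ}\mathcal LH=\mathcal A^*v$, where $\mathcal A^*v=\int[v(Z+\xi)-v(Z)-\xi v'(Z)]\pi_s(d\xi)$ is the adjoint of $\mathcal A$. Let $w=v-\tilde v$.

*Cases (b) and (c).* Take $\varphi(x)=e^{-qx}-1+qx$ in (2.2), with $q=e^{-Z}$. Then $\varphi(x+y)-\varphi(x)-\varphi(y)=(1-e^{-qx})(1-e^{-qy})$, and coagulation contributes $(M-H)(H-\partial_ZH)$ to $\partial_tH$. Hence
$$
\partial_tH=\mathcal LH-\big(1-\tfrac12\partial_Z\big)(H^2).\tag{5.5}
$$
Multiplying the difference of two such equations by the sign of $w$ gives, almost everywhere,
$$
\partial_t|w|\le\mathcal A^*|w|-e^{sZ}\big(1-\tfrac12\partial_Z\big)|H^2-\tilde H^2| .
$$
Integrated against $\chi$, the last term gives $-\int e^{sZ}|H^2-\tilde H^2|\,[(1+\frac s2)\chi+\frac12\partial_Z\chi]\le0$. The same computation applies with $\tilde H=0$.

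*Case (a), Step 1: the equation for the difference.* Let $u,\tilde u$ now denote the number measures in the moving frame, and let $\bar\mu=(\mu+\tilde\mu)/2$. As a function of the size $z=e^Z$, $H-\tilde H$ equals
$$
\delta(z)=\int(x-z)_+(u-\tilde u)(dx).
$$
Thus $\delta''=u-\tilde u$. Since the masses are equal, $\delta$ and $z\delta'$ tend to zero at $0$. They are $O(z^{-2})$ at infinity. Put
$$
\Delta_z(x,y)=(x+y-z)_+-(x-z)_+-(y-z)_+=\min\{x,y,z,(x+y-z)_+\},
$$
$$
T_y\delta(z)=\int a(x,y)\Delta_z(x,y)\,(u-\tilde u)(dx).
$$
Then $|T_y\delta|\le Cy$. The function $H-\tilde H$ is Lipschitz in $(t,Z)$, and (2.2) gives
$$
\partial_tw=\mathcal A^*w+e^{sZ}\int\big[y^{-1}T_y\delta-\delta+z\delta'\big]\bar\mu(dY).
$$
We integrate by parts twice in $x$. The boundary terms vanish, because $a\Delta_z$ is Lipschitz in $x$ and zero at $x=0$. This gives
$$
T_y\delta(z)=a(z-y,y)\delta(z-y)\mathbf 1_{z>y}-a(z,y)\delta(z)+2\int_{(z-y)_+}^z\partial_xa\;\delta\,dx+\int_0^\infty\partial_x^2a\;\Delta_z\,\delta\,dx.\tag{5.6}
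$$
Since $2w\mathcal A^*w=\mathcal A^*(w^2)-\int(w(\cdot+\xi)-w)^2\pi_s(d\xi)$, we obtain
$$
\frac d{dt}\int w^2\chi=\int w^2(\partial_t+\mathcal A)\chi-\iint\big(w(Z+\xi)-w(Z)\big)^2\chi\,\pi_s(d\xi)\,dZ+\int R_Y\,\bar\mu(dY),\tag{5.7}
$$
where, with $\Omega(x)=x^{2s-1}\chi(\log x)$,
$$
R_Y=\frac2y\int\Omega\,\delta\,T_y\delta\,dx-\int(3\Omega+x\Omega')\,\delta^2dx .
$$

*Step 2: the effect of one particle.* We claim that, for $s\le\alpha/16$ and $\eta\le\alpha/8$,
$$
R_Y\le\int w^2\chi\,\big(C_1e^{-\alpha|Z-Y|/4}-\mathbf 1_{Z<Y}\big)\,dZ,\tag{5.8}
$$
where $C_1$ depends only on $a$. By homogeneity we may take $y=1$, and we write $a(x)=a(x,1)$. Using $2|\delta(x)\delta(z)|\le\delta(x)^2+\delta(z)^2$, the first three terms of (5.6) contribute at most $\int W\delta^2dx$, where
$$
W(x)=a(x)\Omega(x+1)+\big[a(x-1)\mathbf 1_{x>1}-2a(x)\big]\Omega(x)+2|a'(x)|\int_x^{x+1}\Omega+2\Omega(x)\int_{(x-1)_+}^x|a'| .
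$$

For $x\ge2$, (2.1) gives $a(x)=x(1+O(x^{-\alpha}))$ and $a'=1+O(x^{-\alpha})$. Also $x|\Omega'|+x^2|\Omega''|\le C\Omega$. Up to errors $O(x^{-\alpha}\Omega)$, the quantity $a(x)[\Omega(x+1)-\Omega(x)]$ equals $x\Omega'$, the quantity $[a(x-1)-a(x)]\Omega$ equals $-\Omega$, and each of the last two terms equals $2\Omega$. Hence
$$
W-3\Omega-x\Omega'=O(x^{-\alpha})\,\Omega .
$$

For $x\le2$ we have $a(x)=1+O(x^\alpha)$ and $|a'|\le Cx^{\alpha-1}$. Since $2s+\eta\le\alpha/4$, both $\Omega(x+1)$ and $\int_x^{x+1}\Omega$ are at most $Cx^{1-\alpha/4}\Omega(x)$. Hence $W=(-2+O(x^{\alpha/2}))\Omega$, while $3\Omega+x\Omega'\ge0$.

For the last term of (5.6), we have $x|a''(x)|\le Cx^{\alpha-1}$ for $x\le1$ and $x|a''(x)|\le Cx^{-\alpha}$ for $x\ge1$. Also $\Delta_z(x,1)\le\min(x,1,z)\mathbf 1_{z<x+1}$. Therefore
$$
x|a''(x)|\,\Delta_z(x,1)\le Ce^{-\alpha(|X|+|Z|)/2}.
$$
In the variables $X,Z$, this term thus contributes at most
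$$
C\iint e^{-\frac\alpha2(|X|+|Z|)+(s+\frac\eta2)|Z-X|}\,(|w|\chi^{1/2})(X)\,(|w|\chi^{1/2})(Z)\,dX\,dZ\le C\int e^{-\alpha|Z|/4}w^2\chi .
$$
This proves (5.8).

*Step 3: absorption.* Fix $0<\xi_1<\xi_2$ with $\pi_1([\xi_1,\xi_2])>0$. By (5.8) and Lemma A.1, there are $\eta$ and $C_2$, independent of $M$, such that
$$
R_Y\le C_2\int\big(w(Z+\xi)-w(Z)\big)^2\chi\,dZ\qquad\text{for all }Y\text{ and all }\xi\in[\xi_1,\xi_2].
$$
Since $\pi_s\ge\pi_1$, the last term of (5.7) is absorbed by the preceding one when $MC_2\le\pi_1([\xi_1,\xi_2])$. ∎

These two lemmas fix $M_0$. No further smallness is needed.

### 5.2. Behaviour for large sizes

In cases (a) and (b), put
$$
m(t)=\langle\omega_t,1\rangle,\quad D(t)=\langle\omega_t,X\rangle,\quad d(t)=\langle\omega_t,1+|X|\rangle,\quad E(t)=\big\langle\mu_t,(1+X^2)e^{sX/2}\big\rangle^2 .
$$
For $z=y/x\le1$ we have $y^s\le x^sz^{s/2}=(xy)^{s/2}$. So (5.4) gives
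$$
|\mathcal N_t(X^je^{ikX})|\le C(1+|k|)^{1+s/2}E(t),\qquad j=0,1,2.\tag{5.9}
$$
Since $\mathcal A1=\mathcal AX=0$, it follows that $|m'|+|D'|\le CE$.

**Lemma 5.4.** *In cases (a) and (b) there is $D_\infty>0$ such that $E(t)\lesssim t^{-3/2}$ and $m(t)+|D(t)-D_\infty|\lesssim t^{-1/2}$.*

*Proof.* Let $L=(\log t)^2$. Since $m$ is bounded, the region $|X|>L$ contributes $O(t^{-\infty})$ to $E^{1/2}$. On $[-L,L]$ we use the Cauchy-Schwarz inequality, and then Lemmas 5.1 and 5.2. This gives
$$
E(t)\lesssim t^{-3/2}d(t_0)+O(t^{-\infty})\qquad\text{for }t_0\in\{0,t/2\}.\tag{5.10}
$$
So $E\lesssim t^{-3/2}$. Hence $m$ and $D$ converge at the stated rate, and $d$ is bounded. Lemma 5.1 with $L=t^{1/4}$ gives $\omega_t((-\infty,t^{1/4}])\to0$, and the remaining mass is at most $d(t)t^{-1/4}$. Thus $m\to0$. Moreover
$$
\langle\omega_t,X_-\rangle\le(\log t)^2m(t)+O(t^{-\infty}),\tag{5.11}
$$
so $D_\infty\ge0$.

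Suppose that $D_\infty=0$. If $E\lesssim t^{-\gamma}$ with $\gamma>1$, then $d\lesssim t^{1-\gamma}$ by (5.11), and so $E\lesssim t^{-\gamma-1/2}$ by (5.10). Two iterations give $d\lesssim t^{-3/2}$. In particular $m$ is integrable.

Take $\chi(X)=\int_0^1(X-r)_+dr$. For $X>0$ we have $\mathcal A(X_+)=\int(\xi-X)_+\pi_s(d\xi)$, so $X_++\mathcal A(X_+)\ge c_0$ there. For $X<0$ both terms vanish. Averaging over translates gives
$$
\mathcal A\chi\ge0,\qquad\chi'\le C(\chi+\mathcal A\chi).
$$
The corresponding function $\varphi$ is convex and vanishes on $(0,1]$. So (5.3) gives $n_\chi\le C\varphi'(y)+Cz^\alpha\varphi'(x)$ for $y\le x$, and
$$
\mathcal N_t(\chi)\le C\iint\varphi'(x)\,(y/x)^s\,d\mu_t\,d\mu_t\le Cm(t)\,\langle\omega_t,\chi+\mathcal A\chi\rangle .
$$
For large $t$, (5.2) then yields $\frac d{dt}\langle\omega_t,\chi\rangle\ge-Cm(t)\langle\omega_t,\chi\rangle$. Since $m$ is integrable and $\langle\omega_t,\chi\rangle\le d(t)\to0$, we must have $\langle\omega_t,\chi\rangle=0$ for all large $t$. This contradicts Lemma 3.2. ∎

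Let $\beta=3/2$ in cases (a) and (b), and $\beta=1/2$ in case (c).

**Proposition 5.5.** *There are a constant $B>0$, depending on the solution, and a function $G$ with $|G(\zeta)-1|\le C\zeta^2$, such that*
$$
\big\|B^{-1}t^{\beta}v(t,\cdot)-Z_+G(Z/\sqrt t)\big\|_{L^2(\mathbb R)}\lesssim t^{1/4}.
$$

*Proof.* We use a reflection, which removes the leading part of the nonlinear term. Fix $t$ large and $L=(\log t)^2$, and put $\mathcal Rf(Z)=f(Z)-f(-2L-Z)$. Since $v\le Me^{sZ}$,
$$
\|v(t)-\mathbf 1_{Z>-L}\mathcal Rv(t)\|_2=O(t^{-\infty}).\tag{5.12}
$$
For real $f$, the transform of $\mathcal Rf$ is $2ie^{-ikL}\operatorname{Im}(e^{ikL}\hat f)$. Let $[f]=\|\hat f\|_{C^2[-1,1]}+\|\hat f\|_2$. The quantity $|\operatorname{Im}(e^{ikL+\tau\Psi}\hat f)|$ is at most $C(L|k|+\tau|k|^3)e^{-c_0\tau k^2}[f]$ for $|k|\le1$. By Condition C it is at most $e^{-c_0\tau}|\hat f|$ for $|k|\ge1$. Hence
$$
\|\mathcal Re^{\tau\mathcal A^*}f\|_2\le CL(1+\tau)^{-3/4}[f].\tag{5.13}
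$$

*Cases (a) and (b).* We have $v=\theta*\omega_t$ with $\theta(r)=e^{sr}h(-r)$. This function is nonnegative and decays exponentially. Its second derivative is a finite measure, so $|\hat\theta|\le C(1+k^2)^{-1}$. By (5.2),
$$
v(t)=e^{t\mathcal A^*}v(0)-\int_0^te^{(t-\tau)\mathcal A^*}N(\tau)\,d\tau,\tag{5.14}
$$
where $\hat N(\tau,k)=\hat\theta(k)\,\mathcal N_\tau(e^{ikX})$. Since $s<1$, (5.9) gives $[N(\tau)]\le CE(\tau)$. Also $[v(0)]<\infty$.

By (5.13) and Lemma 5.4, the times $\tau>t/2$ contribute $\lesssim t^{-5/4}$ to $\|\mathcal Rv(t)\|_2$. In the rest of (5.14), the frequencies $|k|\ge1$ contribute an exponentially small amount. For $|k|\le1$, $\tau\le t/2$ and real $f$,
$$
\operatorname{Im}\big(e^{ikL+(t-\tau)\Psi}\hat f\big)=\operatorname{Im}\big(e^{ikL+t\Psi}\big)\int f+k\,e^{-\sigma^2tk^2/2}\int Zf+O\Big(L[f]\,(k^2+\tau|k|^3)\,e^{-c_0tk^2}\Big).
$$
To see this, expand $\hat f=\int f+ik\int Zf+O(k^2[f])$ and write $e^{(t-\tau)\Psi}-e^{t\Psi}=-\int_0^\tau\Psi e^{(t-r)\Psi}dr$. Then use $\Psi=-\sigma^2k^2/2+O(k^3)$, which gives in particular $|\operatorname{Im}(e^{ikL}\Psi e^{(t-r)\Psi})|\le CL|k|^3e^{-c_0tk^2}$.

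We apply this expansion to $f=v(0)$ with $\tau=0$, and to $f=-N(\tau)$, and integrate in $\tau$. The three terms behave as follows.

- The remainder has $L^2$ norm at most $CL[f](t^{-5/4}+\tau t^{-7/4})$. In total it contributes $\lesssim t^{-5/4}$.
- The function $\operatorname{Im}(e^{ikL+t\Psi})$ has norm $\lesssim t^{-3/4}$ in $L^2(-1,1)$. Its total coefficient is $\int v(t/2)=\hat\theta(0)m(t/2)\lesssim t^{-1/2}$.
- The total coefficient of $ke^{-\sigma^2tk^2/2}$ is $\int Zv(t/2)$. It differs from $\hat\theta(0)D_\infty$ by $\lesssim t^{-1/2}$.

Inverting the transform gives, with $B=2\hat\theta(0)D_\infty/(\sqrt{2\pi}\,\sigma^3)$,
$$
\big\|\mathcal Rv(t)-Bt^{-3/2}(Z+L)e^{-(Z+L)^2/(2\sigma^2t)}\big\|_2\lesssim t^{-5/4}.
$$
Removing the shift by $L$ costs $O(Lt^{-5/4})$. With (5.12), the result follows with $G(\zeta)=e^{-\zeta^2/(2\sigma^2)}$.

*Case (c).* The moment $\int x^2u(t,dx)$ grows exactly like $e^{\Lambda(1)t}=e^{ct}$, so $v_\infty=\frac12\langle\mu_t,e^X\rangle$ is constant. The function $e^{-r}h(r)$ is decreasing and equals $\frac12+O(e^r)$. Hence
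$$
v\le v_\infty,\qquad 0\le\partial_Zv\le v,\qquad v_\infty-v(0,Z)=O(e^{-Z}).
$$
By (5.5), Formula (5.14) holds with $N=v(H-\partial_ZH)$, and $0\le N\le2v\min(M,v_\infty e^{-Z})$.

Lemmas 5.1 and 5.3 give $\int_{-\infty}^Lv(t)\lesssim t^{-1/2}$. Since $\partial_Zv\le v$, the same bound holds for $\sup_{Z\le L}v(t,Z)$. Therefore $[N(t)]\lesssim t^{-1/2}$. By (5.13), the integral in (5.14) contributes $\lesssim t^{-1/4}$ to $\|\mathcal Rv(t)\|_2$.

Next, $v(0)=v_\infty\mathbf 1_{Z>-L}+f$ with $[f]\le CL^3$, and $f$ is handled by (5.13). Finally, $e^{t\mathcal A^*}\mathbf 1_{Z>0}$ is a distribution function. By Plancherel's theorem, its $L^2$ distance to the Gaussian one is
$$
C\,\big\|k^{-1}\big(e^{t\Psi}-e^{-\sigma^2tk^2/2}\big)\big\|_2\le Ct^{-1/4}.
$$
So $\|v(t)-v_\infty\operatorname{erf}(Z_+/\sqrt{2\sigma^2t})\|_2\lesssim t^{-1/4}$. This is the claim, with $B=v_\infty\sqrt{2/(\pi\sigma^2)}$. ∎

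### 5.3. Convergence to the profile

**Lemma 5.6.** *Let $a$ be of class II, let $c$ be any speed, and let $\mu^n$ be solutions of mass $M$. Suppose that $H^n(\tau,\cdot)\to H_*$ in $L^1_{loc}$ for every $\tau\in[0,1]$, where $H_*$ does not depend on $\tau$, $H_*\ne0$ and $H_*(+\infty)=0$. Then $\mu^n_\tau$ converges narrowly to a stationary solution $\mu_*$ of (3.1), which has mass $M$ and is determined by $H_*$.*

*Proof.* A limit point of $\mu^n_\tau$ on $[-\infty,+\infty]$ has the form $m_-\delta_{-\infty}+\mu_*+m_+\delta_{+\infty}$, and $H_*(Z)=m_++\int h(X-Z)\mu_*(dX)$. So $m_+=0$ and $\mu_*\ne0$. The function $H_*$ determines $\mu_*$: for the first choice of $h$ by differentiating twice, and for the second by uniqueness of the Laplace transform. Hence the whole sequence converges, to a limit independent of $\tau$.

Let $\psi$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Since $a(1,z)\to1$ as $z\to0$, the bounded function $\mathcal B\psi$ extends continuously to $[-\infty,\infty)^2$. Its values are $\psi'(X)$ at $(X,-\infty)$ and $\psi(Y)$ at $(-\infty,Y)$. Integrating (3.1) over $[0,1]$ and passing to the limit gives
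$$
0=\langle\mu_*,\mathcal A_0\psi+(K'(2)-c)\psi'\rangle+\langle\mu_*\otimes\mu_*,\mathcal B\psi\rangle+m_-\langle\mu_*,\psi+\psi'\rangle .
$$
Replace $\psi$ by $\psi(\cdot+R)$ and let $R\to\infty$. Dominated convergence gives $m_-\mu_*(\mathbb R)=0$, so $m_-=0$. The convergence is therefore narrow, and (3.1) passes to the limit for all $\psi\in C_b^1$. ∎

*Proof of Theorem 2.2 and of Theorem 2.3 (i), (ii).* Define $Z_t$ by $e^{sZ_t}=Bt^{-\beta}$. Translating the solution by $t$ in time and by $Z_t$ in space gives another solution, whose function $v$ is
$$
v^t(\tau,Z)=B^{-1}t^\beta\,v(t+\tau,Z+Z_t).
$$
Let $T=t^{2/3}$, $|\tau|\le T$ and $t'\in[t,2t]$. By Proposition 5.5, for $Z>0$,
$$
|v^{t'}(\tau,Z)-Z|\le e(Z)+C\Big(\log t+\frac{Z^3+TZ}t\Big)\le e(Z)+C\log t\,\Big(1+\frac Z{\sqrt T}\Big)^3,\tag{5.15}
$$
where $\|e\|_2\lesssim t^{1/4}$. For $Z\le0$ we have $v^{t'}\le Me^{sZ}$.

Let $\tilde v$ come from a second solution of mass $M$, possibly the same one, normalized with its own constant $B$. We apply Lemmas 5.1 and 5.3 to $|v^t-\tilde v^{t'}|^p$ on the time interval $[-T,0]$. By (5.15), the integral in Lemma 5.1 is
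$$
\lesssim\sqrt T\,(t^{1/2}+\sqrt T)\quad\text{if }p=2,\qquad\qquad\lesssim\sqrt T\,(T^{1/4}t^{1/4}+\sqrt T)\quad\text{if }p=1 .
$$
Both quantities are $\lesssim t^{5/6}$. Since $T^{3/2}=t$, we obtain
$$
\int_{-\infty}^L|v^t(0,Z)-\tilde v^{t'}(0,Z)|^p\,dZ\lesssim L^2t^{-1/6}\qquad\text{for }(\log t)^2\le L\le t^{1/3}.
$$
We sum the $L^p$ norms over the times $2^jt$, enlarging $L$ to $(\log 2^jt)^2$ when necessary. This shows that $v^t(0,\cdot)$ has a limit $v_*$, the same for all solutions of mass $M$, and that
$$
\int_{-\infty}^L|v^t(0,Z)-v_*(Z)|^p\,dZ\lesssim L^2t^{-1/6}
$$
in the same range of $L$. Take $L=t^{1/5}$ and use (5.15) again. Since $L^{1/2}t^{1/4}=L^{7/4}$, we get
$$
\int_{-\infty}^Lv_*\,dZ\sim\frac{L^2}2\qquad\text{as }L\to\infty.\tag{5.16}
$$
So the nonincreasing function $H_*=e^{-sZ}v_*$ is nonzero and vanishes at $+\infty$.

For fixed $\tau$ we have $Z_{t+\tau}-Z_t\to0$, so $v^t(\tau,\cdot)\to v_*$ as well. By Lemma 5.6, $\mu_t(Z_t+\cdot)$ converges narrowly to a stationary solution $\mu_*$ of mass $M$. Let $x\Phi(dx)$ be the image of $\mu_*$ under $X\mapsto e^X$. Then $\Phi$ is a profile of speed $c$, and $u$ converges to it with scale
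$$
S(t)=e^{ct+Z_t}=B^{1/s}e^{ct}t^{-\beta/s}.
$$

It remains to find the tail in cases (a) and (b). Let $W(L)=\int_0^{e^L}x^{1+s}\Phi(dx)$. Then (5.16) says that $\theta*W(L)\sim L^2/2$. Since $W$ is nondecreasing, for every $R>0$,
$$
W(L)\int_{-\infty}^R\theta\le\theta*W(L+R),\qquad \theta*W(L-R)\le\hat\theta(0)W(L)+\int_{-\infty}^{-R}\theta(r)W(L-R-r)\,dr .
$$
We let $L\to\infty$ and then $R\to\infty$, first in the left inequality and then in the right one. This gives $W(L)\sim L^2/(2\hat\theta(0))$. ∎

### 5.4. Proof of Theorem 2.3 (iii)

Take $c=\Lambda(1)$, and $h$ as in case (b). After a dilation we may assume that $\langle\mu_t,e^X\rangle=1$ for all $t$. Then $H=\frac12e^{-Z}+O(e^{-2Z})$, locally uniformly in time. Since $M>F(1)$, there is $r\in(1,2)$ with $\Lambda(r)<rc$.

Equation (5.5) holds for any $M$ and $c$. For two solutions normalized in this way, the computation that follows it, with the weight $e^{rZ}$, gives
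$$
\frac d{dt}\int e^{rZ}|H-\tilde H|\,dZ\le\big(\Lambda(r)-rc\big)\int e^{rZ}|H-\tilde H|\,dZ .
$$
The integrals are finite because $r<2$.

Taking $\tilde H=H(\cdot+\tau)$ with $0\le\tau\le1$ shows that $H(t)-H(0)$ converges in $L^1(e^{rZ}dZ)$. The same inequality shows that the limit $H_*$ of $H(t)$ does not depend on the solution. Since $H_*-H(0)\in L^1(e^{rZ}dZ)$ and $r>1$, the function $H_*$ is nonzero and vanishes at $+\infty$. Lemma 5.6 gives the convergence.

Finally, $e^ZH_*(Z)$ increases to $\frac12\int x^2\Phi(dx)$ as $Z\to\infty$. The same integrability forces this limit to be $\frac12$. ∎

## 6. Further remarks on the asymptotic results

**Example 1: homogeneous kernel.** For $k_0=2$ we have $K(s)=2/s$, $F(s)=s^2/(2+s)^2$ and $M_c=1/9$. For the additive kernel,
$$
S(t)=S_0\times\begin{cases}\exp\Big(\big[M-\tfrac12(1-\sqrt M)^2\big]t\Big)\;t^{-\frac{3(1-\sqrt M)}{4\sqrt M}},&M<1/9,\\[4pt] e^{-t/9}\,t^{-1/2},&M=1/9,\\[4pt] e^{(2M-1/3)t},&M>1/9.\end{cases}
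$$
The first line also holds for the shear kernel when $M$ is small.

For the additive kernel, solutions with a finite third moment converge to an equilibrium exactly when $M=1/6$. Their second moment equals a constant times $e^{(2M-1/3)t}$ for every $M$. It therefore does not detect the transition, and below $M_c$ it overestimates the typical size by an exponential factor.

For $a=\sqrt{xy}$, Theorem 2.1 holds with $K'(2)=-1/2$, $\sigma^2=1/2$ and $A=2\pi$.

**Example 2: mitosis kernel.** For $k_0=2\delta_{1/2}$ we have $M_c=(1-\log2)/2$. Theorem 2.3 (iii) gives convergence with scale $S_0e^{(2M-1/2)t}$ for $M>M_c$. So in this range additive coagulation removes the periodic oscillations in $\log x$ found in [12].

**Adding growth.** If $u$ solves (1.1), then $e^{-2\kappa t}u(t,xe^{-\kappa t})$ solves (1.1) with $\partial_x(\kappa xu)+\kappa u$ added to the left-hand side. This is the critical growth-fragmentation equation with coagulation, diluted at the rate that keeps the mass constant. All three theorems carry over, with every speed increased by $\kappa$.

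## Appendix

*Proof of Lemma 5.1.* For $\zeta\ge0$ and a small $\gamma>0$, let
$$
\Gamma(\zeta)=\zeta e^{-\zeta^2/(2\sigma^2)}+\gamma\,\zeta(1+\zeta)^{-10},\qquad\mathcal H\Gamma=\tfrac{\sigma^2}2\Gamma''+\tfrac\zeta2\Gamma'+(1-\varepsilon)\Gamma .
$$
The operator $\mathcal H$ multiplies the first summand by $-\varepsilon$. Applied to $\zeta(1+\zeta)^{-10}$, it gives a function that is negative at $0$ and equivalent to $-(\frac72+\varepsilon)\zeta^{-9}$ at infinity. So for $\gamma$ small,
$$
\mathcal H\Gamma\le-c_0(1+\zeta)^{-9},\qquad|\Gamma'''|\le C(1+\zeta)^{-9},\qquad\zeta|\Gamma'|+\zeta^2|\Gamma''|\le C\Gamma .
$$
Fix a smooth nondecreasing function $\rho_0\ge1/2$, constant near $-\infty$ and equal to $2+\zeta$ for $\zeta\ge-1$. Put
$$
\rho=L\rho_0(Z/L),\qquad r=L^2+t_0+T-t,\qquad\zeta=\rho/\sqrt r,\qquad\chi=(r/L^2)^{\varepsilon-1}\,\Gamma(\zeta).
$$
Then $|\partial_Z\chi|+|\partial_Z^2\chi|\le C\chi/L$, so (5.1) holds for large $T$. Also $|(\partial_t+\mathcal A)\chi|\le C$ everywhere.

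Let $Z\ge-L/2$. For jumps $\xi\le\rho/3$ we have $Z-\xi\ge-L$, and we use Taylor's formula. For the other jumps we use $\int e^\xi\pi_s(d\xi)<\infty$. This gives
$$
(r/L^2)^{1-\varepsilon}(\partial_t+\mathcal A)\chi\le r^{-1}\mathcal H\Gamma(\zeta)+Cr^{-3/2}(1+\zeta)^{-9}+Ce^{-\rho/4}.
$$
The right-hand side is nonpositive for large $T$, because $L^2\le r\le2T$, $\zeta\le\rho$ and $\rho\ge(\log T)^2$.

Since $f_t((-\infty,-L/2])\le Ce^{-sL/2}$, we conclude that
$$
\langle f_{t_0+T},\chi(t_0+T)\rangle\le\langle f_{t_0},\chi(t_0)\rangle+CTe^{-sL/2}.
$$
Finally, $\chi(t_0+T)\ge c_0$ on $(-\infty,L]$, and $\chi(t_0)\le CL^2T^{\varepsilon-3/2}(L+Z_+)(1+Z_+/\sqrt T)^{-10}$. ∎

**Lemma A.1.** *Let $\kappa,C_1>0$ and $0<\xi_1<\xi_2$. There are $\eta,C_2>0$ such that, if $\xi\in[\xi_1,\xi_2]$, $\chi>0$, $|\chi'|\le\eta\chi$ and $\int w^2\chi<\infty$, then*
$$
C_1\int e^{-\kappa|Z|}w^2\chi\le\int_{Z<0}w^2\chi+C_2\int\big(w(Z+\xi)-w(Z)\big)^2\chi .
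$$

*Proof.* Choose $R>\xi_2$ with $C_1e^{-\kappa(R-\xi_2)}\le1/2$. The region $Z\le\xi-R$ contributes at most $\frac12\int_{Z<0}w^2\chi$ to the left-hand side.

Let $g(Z)=\min(e^{\eta(Z+R)},e^{-\kappa(Z+R)})\le1$. We multiply the inequality
$$
w(Z+\xi)^2\le(1+\eta)w(Z)^2+(1+\eta^{-1})\big(w(Z+\xi)-w(Z)\big)^2
$$
by $g\chi$ and integrate. This gives
$$
\int w^2\big[(g\chi)(Z-\xi)-(1+\eta)(g\chi)(Z)\big]dZ\le(1+\eta^{-1})\int\big(w(Z+\xi)-w(Z)\big)^2\chi .
$$
For $Z\le\xi-R$ the bracket is at least $-(2\xi_2+1)\eta\chi$. For $Z>\xi-R$ and $\eta$ small, it is at least
$$
\big(e^{(\kappa-\eta)\xi_1}-1-\eta\big)g\chi\ge\tfrac12\kappa\xi_1e^{-\kappa R}e^{-\kappa|Z|}\chi .
$$
It remains to take $\eta$ so small that $2C_1e^{\kappa R}(2\xi_2+1)\eta/(\kappa\xi_1)\le1/2$. ∎
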